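\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Sgot}{\mathfrak S}
\newcommand{\Agot}{\mathfrak A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sO}{\mathsf O}
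\newcommand{\sI}{\mathsf I}
\newcommand{\inv}{^{-1}}

\begin{document}
\title{Automorphisms of quaternionic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20F28, 20C15}

\begin{abstract}
Marin and Michel proved that the automorphisms of an irreducible complex
reflection group other than $\Sgot_6$ are generated by the central ones and by
those which preserve the reflections. We decide this property for every finite
quaternionic, or symplectic, reflection group. Among irreducible groups, new
exceptions occur only in rank two. They are $\SL_2(9)$ and two infinite series,
and we determine their automorphisms as well. In every rank, the automorphisms
which preserve the reflections come from the normalizer and from Galois
conjugation. The group has a Galois-stable model, so that its invariants are
defined over $\BQ$. In contrast with the complex case, the Galois group does not
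always lift to the group of outer automorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex symplectic space of dimension $2n$. A \emph{reflection} is
an element $s\in\Sp(V)$ of finite order such that $s-1$ has rank $2$. A finite
group $G\subset\Sp(V)$ generated by reflections is a \emph{quaternionic} (or
\emph{symplectic}) \emph{reflection group} of rank $n$. One can identify $V$
with $\BH^n$ so that $G$ is $\BH$-linear and each reflection fixes a
quaternionic hyperplane.

The group $G$ is \emph{irreducible} if $0$ and $V$ are its only stable
symplectic subspaces. There are then two possibilities. Either $V=U\oplus U^*$
and $G$ is an irreducible complex reflection group on $U$, or $V$ is a simple
$\BC G$-module. In the second case we call $G$ \emph{proper}.

Let $C\subset\Aut(G)$ be the normal subgroup of \emph{central} automorphisms,
those acting trivially on $G/ZG$. Let $A$ be the group of automorphisms which
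preserve the set of reflections. Marin and Michel \cite[Theorem 1.1]{MM} proved
that $\Aut(G)=C\cdot A$ for every irreducible complex reflection group other than
$\Sgot_6$, the product being semidirect in rank at least $3$; see also \cite{SW}
for the imprimitive groups. To our knowledge the question has not been treated
for the proper groups. Our main result settles it. The notation is explained in
section \ref{background}.

\begin{theorem}\label{main}
Let $G$ be an irreducible quaternionic reflection group. Then $\Aut(G)=C\cdot A$
if and only if $G$ is not in the following table, whose last column gives the
index of $C\cdot A$ in $\Aut(G)$.
\[
\begin{array}{|l|c|c|}
\hline
G&\text{rank}&\text{index}\\
\hline
\Sgot_6&5&2\\
W(O_2)\simeq\SL_2(9)&2&2\\
\sI\otimes\Delta_d,\text{ where }10\mid d&2&2\\
G(\sD_m,\mu_l,\phi),\text{ where }l=5\text{ or }l\ge7&2&\tfrac12\#(\BZ/l)^\times\\
\hline
\end{array}
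\]
In particular, if $n\ge3$ and $G\ne\Sgot_6$ then $\Aut(G)=C\rtimes A$.
\end{theorem}

The proof gives the automorphisms missing from $C\cdot A$ in each exceptional
case.

We next describe $A$. For $G$ proper, let $\chi$ be the character of $V$ and let
$\Gamma=\Gal(\BQ(\chi)/\BQ)$. Let $N\subset A$ be the stabilizer of $\chi$, that
is, the group of automorphisms induced by the normalizer of $G$ in $\GL(V)$. The
next two theorems extend to the proper groups \cite[Theorem 1.2]{MM} and the case
of the reflection representation in \cite[Theorem 1.7]{MM}.

\begin{theorem}\label{refl}
Let $G$ be proper. A faithful irreducible symplectic representation in which the
reflections of $G$ act as reflections is a Galois conjugate of $V$. The only
exceptions are the two $2$-dimensional representations of $W(O_1)\simeq\SL_2(5)$.
\end{theorem}

\begin{theorem}\label{model}
Let $G$ be proper. There are a cyclotomic field $L$ and a basis of $V$ in which
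$G$ is a subgroup of $\GL_{2n}(L)$ stable under $\Gal(L/\BQ)$.
\end{theorem}

For complex reflection groups, $\Gamma$ moreover lifts to $\Out(G)$
\cite[Theorem 1.3]{MM}. That part of the theory does not extend.

\begin{corollary}\label{galois}
For $G$ proper there is an exact sequence $1\to N\to A\to\Gamma\to1$, where $a$
is sent to the element $\gamma$ such that $\chi\circ a=\gamma(\chi)$. The
projection $\Gal(L/\BQ)\to\Gamma$ lifts to a homomorphism $\Gal(L/\BQ)\to A$.
However, for $G=G_n(\sD_5,\mu_5)$ with $n\ge3$ odd, the induced map from the
image of $A$ in $\Out(G)$ to $\Gamma$ has no section.
\end{corollary}

\begin{corollary}\label{invariants}
For $G$ proper, $V$ has a $\BQ$-form for which $\BC[V]^G$ is generated by
rational polynomials and a non-zero multiple of the symplectic form is rational.
Thus the symplectic singularity $V/G$ and the morphism $V\to V/G$ are defined
over $\BQ$.
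\end{corollary}

Our method is to find all faithful irreducible symplectic representations of
dimension at most $2n$. It also shows that the classification of the proper
groups up to conjugacy is, with one exception, a classification up to
isomorphism.

\begin{theorem}\label{iso}
Two proper groups which are isomorphic as abstract groups have the same rank and
are conjugate, except for the pair formed by $W(O_1)$ and the binary icosahedral
group of rank $1$.
\end{theorem}

Finally we drop irreducibility. A \emph{non-abelian factor} of a finite group
will mean a non-abelian term in a decomposition as a direct product of
indecomposable groups.

\begin{theorem}\label{reducible}
Let $G=G_1\times\dots\times G_k$ be a quaternionic reflection group, with the
$G_i$ irreducible. Then $\Aut(G)=C\cdot A$ if and only if both of the following
hold.
\begin{enumerate}
\item No $G_i$ is in the table of theorem \ref{main}.
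\item If $i\ne j$ and a non-abelian factor of $G_i$ is isomorphic to one of
$G_j$, then each of the two groups has a single non-abelian factor, and some
isomorphism $G_i\to G_j$ maps the reflections onto the reflections.
\end{enumerate}
\end{theorem}

The proofs use the classification, a few facts from \cite{Atlas} listed in
section \ref{exceptional}, and \cite[Theorem 1.1]{MM} for the complex groups. They
involve no further machine computation. We do not determine exactly which groups
admit a section in corollary \ref{galois}, and we do not study the equivariance
of the other irreducible representations, as \cite{MM} does in the complex case.

\section{Background on the classification}\label{background}

We write $\mu_l$ for the group of $l$-th roots of unity and
$\zeta_l=e^{2i\pi/l}$.

\subsection{The subgroups of $\SL_2(\BC)$}\label{rankone}

We view unit quaternions as elements of $\SL_2(\BC)$: a complex number $u$ of
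modulus $1$ is $\Diag(u,u\inv)$, and
$j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The non-abelian
finite subgroups $K$ are, up to conjugacy, the binary dihedral groups
$\sD_m=\langle\mu_{2m},j\rangle$ for $m\ge2$, and the binary tetrahedral,
octahedral and icosahedral groups $\sT,\sO,\sI$. Each contains $-1$, the only
involution of $\SL_2(\BC)$. We use two classical facts.

First, the faithful $2$-dimensional symplectic representations of $K$ are the
Galois conjugates of the natural one, denoted $\theta$. For $\sT$ there is only
$\theta$. For $\sO$ and $\sI$ the character field is $\BQ(\sqrt2)$ and
$\BQ(\sqrt5)$ respectively, and there is one other conjugate $\theta^*$. For
$\sO$ it is $\theta\otimes\sgn$, where $\sgn$ has kernel $\sT$. For $\sI$ it is
$\theta\circ\Theta$, where $\Theta$ is an outer automorphism of order $2$.

Second, $K$ has a model over a cyclotomic field in which all its normal subgroups
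are Galois-stable. For $\sD_m$ take the model above. Take for $\sO$ the
normalizer of $\sD_2$ in $\SL_2(\BC)$, for $\sT$ the derived group of $\sO$, and
for $\sI$ the stabilizer of Klein's form $xy(x^{10}+11x^5y^5-y^{10})$. We always
use these models.

\subsection{The proper groups}\label{list}

An $n\times n$ monomial matrix with entries in $K$ is regarded as a complex
matrix of size $2n$. For $[K,K]\subset H\subset K$, let $G_n(K,H)$ be the group of
those monomial matrices whose non-zero entries have their product in $H$.

For $H$ normal in $K$ and $\phi\in\Aut(K/H)$ with $\phi^2=1$, let $G(K,H,\phi)$
be generated by
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad
D=\{\Diag(a,b)\mid a,b\in K,\ \phi(aH)=bH\}.
\]
We abbreviate $\Diag(a,b)$ to $(a,b)$. The reflections of this group are $(h,1)$
and $(1,h)$ for $1\ne h\in H$, and the involutions
$\left(\begin{smallmatrix}0&\xi\\ \xi\inv&0\end{smallmatrix}\right)$ with
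$\phi(\xi H)=\xi\inv H$. It is a reflection group exactly when these $\xi$
generate $K$, which we always assume.

For $d$ even, let $\Delta_d\subset\GL_2(\BC)$ be the dihedral group generated by
$\Diag(\zeta_d,\zeta_d\inv)$ and the permutation matrices, and let $\delta$ be its
natural representation. The group $K\otimes\Delta_d$ acts on
$\BC^2\otimes\BC^2$. If $4\mid d$, let $\varepsilon$ be the character of
$\Delta_d$ with kernel $\Delta_{d/2}$, and put
$\sO\otimes_2\Delta_d=\{q\otimes r\mid\sgn(q)=\varepsilon(r)\}$.

The proper groups were classified by Cohen \cite{Co}. His list was corrected by
Yamagishi, Waldron and Taylor \cite{Ya,Wa,Ta}, and the corrected list has been
formally verified \cite[Theorem 2.1]{Th}. We need only the following form of it.
Every proper group is conjugate to one of:
\begin{itemize}
\item[(a)] a non-abelian $K\subset\SL_2(\BC)$;
\item[(b)] $G_n(K,H)$, with $K$ non-abelian and $n\ge3$;
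\item[(c)] $G(K,H,\phi)$ with $H$ non-abelian, where $\phi=1$ except for the
group $G(\sT,\sD_2,\phi)=G_2(\sT,\sD_2)$;
\item[(d)] $G(\sO,\mu_2,1)$, $G(\sI,\mu_2,1)$, $G(\sI,\mu_2,\Theta)$, or a group
$G(\sT,\mu_2,\phi)$ which is conjugate to $\sO\otimes_2\Delta_4$
\cite[Table 2]{Ta};
\item[(e)] $G(\sI,1,\Theta)$;
\item[(f)] $G(\sD_m,\mu_l,\phi)$, with $l\mid 2m$;
\item[(g)] $K\otimes\Delta_d$ with $K\in\{\sT,\sO,\sI\}$, or
$\sO\otimes_2\Delta_d$ with $4\mid d$ and $16\nmid d$, where $d\ge6$ is even
(not all such $d$ occur);
\item[(h)] thirteen exceptional groups, described in section \ref{exceptional}.
\end{itemize}
The groups (g) are those written $\mathcal C_d\boxdot K$ and
$\mathcal C_d\boxdot_2\mathcal O$ in \cite{Ta}.

\subsection{Representations of small dimension}\label{small}

Until section \ref{nonirr}, $G$ is proper unless otherwise stated. Thus
$ZG\subset\{\pm1\}$. A \emph{sign character} is a homomorphism
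$\lambda:G\to\{\pm1\}$. If $-1\in G$, the central automorphisms are the maps
$c_\lambda:g\mapsto\lambda(g)g$ with $\lambda(-1)=1$.

Let $X(G)$ be the set of characters of faithful irreducible symplectic
representations of $G$ of dimension at most $2n$. We call $\psi\in X(G)$ a
\emph{reflection character} if the reflections of $G$ act as reflections in the
corresponding representation. We call it \emph{standard} if
$\psi=\lambda\cdot\gamma(\chi)$ for a sign character $\lambda$ and some
$\gamma\in\Gamma$. We will test two properties:
\begin{itemize}
\item[(S)] every element of $X(G)$ is standard;
\item[(R)] every reflection character in $X(G)$ is a Galois conjugate of $\chi$.
\end{itemize}
Both hold in rank $1$, by \ref{rankone}. For $n\ge3$, (S) implies (R), because
the opposite of a reflection is not a reflection.

In rank $2$, every non-central involution of $\Sp_4(\BC)$ is a reflection. A
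group containing one does not embed in $\SL_2(\BC)$. So for the groups (c) to (g)
the elements of $X(G)$ have degree $4$.

\section{The infinite series and the remaining imprimitive groups}\label{series}

\subsection{The groups $G_n(K,H)$}

\begin{proposition}\label{monomial}
The groups \textup{(b)} satisfy \textup{(S)}, and therefore \textup{(R)}.
\end{proposition}

\begin{proof}
Let $\rho$ afford an element of $X(G)$. Let $E_0\subset G$ be the group of
diagonal matrices with entries $\pm1$ and an even number of entries $-1$. It is
normal, and $G$ acts on it through $\Sgot_n$. Its characters correspond to the
subsets of $\{1,\dots,n\}$ up to complement, and those occurring in $\rho$ form
one orbit. They take values $\pm1$, so their eigenspaces are pairwise orthogonal,
hence symplectic. There are thus at most $n$ of them.

The orbits of size at most $n$ are those of $\emptyset$, of $\{1\}$, and, for
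$n=4$, of $\{1,2\}$. The first and the last do not give a faithful representation
of $E_0$. So there are $n$ eigenspaces, each of dimension $2$. Therefore $\rho$ is
induced from an irreducible representation $\tau:G_1\to\SL_2(\BC)$ of the
stabilizer $G_1$ of the first coordinate.

The transposition $s=(2\,3)$ lies in $G_1$, and $\tau(s)=\pm1$. Twisting $\rho$ by
the signature of $\Sgot_n$ if necessary, we may assume that $\tau(s)=1$. Let
$\pi:G\to H/[K,K]$ be the product of the non-zero entries. The homomorphism
\[
G_1\longrightarrow K\times H/[K,K],\qquad g\longmapsto(g_{11},\pi(g))
\]
is onto. Its kernel is $G_{n-1}(K,[K,K])$, acting on the last $n-1$ coordinates.

This kernel is generated by its non-diagonal reflections. Indeed, on any two
coordinates these produce the matrices $d(a)=\Diag(a,a\inv)$, and
$d(a)d(b)d(ba)\inv=\Diag(aba\inv b\inv,1)$. All these reflections are conjugate
to $s$ in $G_1$, by means of $\Sgot_{n-1}$ and of the matrices
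$\Diag(a\inv,a,1,\dots,1)$. Hence $\tau$ factors through $K\times H/[K,K]$.

By Schur's lemma the second factor acts by signs. After a second twist, by a sign
character factoring through $\pi$, we have $\tau(g)=\theta'(g_{11})$ for some
$\theta':K\to\SL_2(\BC)$. If $c\in\ker\theta'$, then $\Diag(c,c\inv,1,\dots,1)$
is killed by the twisted representation and by both twisting characters, so
$c=1$. Thus $\theta'$ is a Galois conjugate of $\theta$, and the twisted
representation is the corresponding conjugate of $V$.
\end{proof}

\subsection{The groups $G(K,H,\phi)$ of types (c), (d) and (e)}

\begin{proposition}\label{ranktwo}
The groups \textup{(c)} and \textup{(d)} satisfy \textup{(S)} and \textup{(R)}.
\end{proposition}

\begin{proof}
Let $\rho$ afford an element of $X(G)$. The involution $t=(-1,1)$ is central in
$D$, and $\sigma t\sigma=-t$. So $\rho$ is induced from the representation
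$\tau:D\to\SL_2(\BC)$ on the $(-1)$-eigenspace of $\rho(t)$. We have
$\rho(a,b)=\tau(a,b)\oplus\tau(b,a)$ and $\tau(1,-1)=1$.

We claim that $\tau(1\times H)\subset\{\pm1\}$. This is clear if $H=\mu_2$.
Otherwise $H/\mu_2$ is dihedral, $\Agot_4$, $\Sgot_4$ or $\Agot_5$. The
non-abelian quotients of these groups have several involutions, so
$\tau(1\times H)$ is abelian. As $\rho$ is faithful, $\tau$ is then injective on
$[H,H]\times1$. Hence $\tau(H\times1)$ is non-abelian, and its centralizer in
$\SL_2(\BC)$ is $\{\pm1\}$. The claim follows.

Thus $\nu(h)=\tau(1,h)$ is a $K$-invariant sign character of $H$, with
$\nu(-1)=1$. It extends to a sign character $\tilde\nu$ of $K$. To see this we
may assume that $H$ is non-abelian and $H\ne K$. If $(K,H)$ is $(\sT,\sD_2)$,
$(\sO,\sD_2)$ or $(\sO,\sT)$, then $\nu=1$. Otherwise $H$ has index $2$ in
$K=\sD_m$, and $\nu$ is trivial on $[K,H]=\mu_m$. Then $\nu$ is trivial or is the
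restriction of the character with kernel $\mu_{2m}$.

Define a sign character of $G$ by $\lambda(a,b)=\tilde\nu(ab)$ and
$\lambda(\sigma)=1$. The representation $\rho\otimes\lambda=\rho\circ c_\lambda$
is faithful, and is induced from $(a,b)\mapsto\theta'(a)$ for some
$\theta':K\to\SL_2(\BC)$. So $\ker\theta'$ meets $H$ trivially, and in particular
has odd order. The groups $\sT,\sO,\sI$ have no non-trivial normal subgroup of
odd order, and for $K=\sD_m$ we have $[K:H]\le2$. Hence $\theta'$ is faithful,
which gives (S).

For $h\in H$ different from $\pm1$, the matrix
$\rho(1,h)=\nu(h)(1\oplus\theta'(h))$ is a reflection only if $\nu(h)=1$. So for
a reflection character we have $\nu=1$, and we may take $\lambda=1$. This gives
(R).
\end{proof}

\begin{proposition}\label{twoSfive}
For $G=G(\sI,1,\Theta)$ we have $X(G)=\{\chi\}$.
\end{proposition}

\begin{proof}
Here $D\simeq\sI$ and $G/\{\pm1\}\simeq\Sgot_5$, the image of $\sigma$ being a
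transposition. Let $\rho$ afford an element of $X(G)$. Its restriction to $D$ is
stable under $\Theta$, and $-1$ acts by $-1$. So this restriction is
$\theta\oplus\theta^*$ or $S^3\theta$. In the first case $\rho\simeq V$.

In the second case $\Lambda^2\rho=1\oplus\eta$, where $\eta$ is an irreducible
representation of $\Sgot_5$ of dimension $5$. Its trace on a transposition is
$\pm1$. But $\rho(\sigma)$ has eigenvalues $1,1,-1,-1$, so $\eta(\sigma)$ has
trace $-3$, a contradiction.
\end{proof}

\subsection{The groups $G(\sD_m,\mu_l,\phi)$}\label{dihedral}

Let $G$ be a proper group of type (f). The quotient $K/H$ is generated by
elements which $\phi$ inverts. So $\phi$ preserves the sign character with kernel
$\mu_{2m}/H$, and one of the elements $\xi$ of \ref{list} lies outside
$\mu_{2m}$. Conjugating by a matrix $(w,w)$ with $w\in\mu_{4m}$, we may assume
that $\xi=j$. Put
\[
\sigma'=\begin{pmatrix}0&j\\ j\inv&0\end{pmatrix},\qquad
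B=\{(u,v)\in G\mid u,v\in\mu_{2m}\}.
\]
Then $G=B\langle\sigma,\sigma'\rangle$, the abelian subgroup $B$ is normal of
index $4$, and $\sigma\sigma'=-\sigma'\sigma$. Conjugation by $\sigma$ and by
$\sigma'$ sends $(u,v)$ to $(v,u)$ and to $(v\inv,u\inv)$ respectively. The
character $\chi$ is induced from the character $(u,v)\mapsto u$ of $B$. Let $M$
and $M'$ be the orders of the characters $uv$ and $u/v$ of $B$.

\begin{lemma}\label{gcd}
We have $\gcd(M,M')=l$.
\end{lemma}

\begin{proof}
Let $B^\pm$ be the group of elements $(u,u^{\pm1})$ of $B$, and let $2m_\pm$ be
its order. The non-diagonal reflections are the elements of $\sigma B^-$ and
$\sigma'B^+$. Since the reflections generate $G$, the group $B$ is generated by
$B^+$, $B^-$ and $\mu_l\times\mu_l$. Thus $M=\lcm(m_+,l)$ and $M'=\lcm(m_-,l)$.
If $u^{2m_+}=u^{2m_-}=1$, then $(u^2,1)=(u,u)(u,u\inv)\in G$. Hence
$\gcd(m_+,m_-)$ divides $l$, and the lemma follows.
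\end{proof}

For odd integers $\alpha$ and $\beta$, put
\[
f_{\alpha,\beta}(u,v)=(u^pv^q,\,u^qv^p),\qquad\text{where }
p=\frac{\alpha+\beta}2,\quad q=\frac{\alpha-\beta}2 .
\]
This is the endomorphism $b\mapsto b^p(\sigma b\sigma)^q$ of $B$. It fixes $-1$
and commutes with the actions of $\sigma$ and $\sigma'$, so it extends to an
endomorphism of $G$ fixing $\sigma$ and $\sigma'$. It raises $uv$ to the power
$\alpha$ and $u/v$ to the power $\beta$. The common kernel of these two
characters is $\{\pm1\}$, so $f_{\alpha,\beta}$ is bijective exactly when
$\alpha$ is prime to $M$ and $\beta$ is prime to $M'$. We obtain a homomorphism
\[
f:(\BZ/2M)^\times\times(\BZ/2M')^\times\longrightarrow\Aut(G).
\]

\begin{proposition}\label{dihprop}
Let $G$ be a proper group of type \textup{(f)}.
\begin{enumerate}
\item The elements of $X(G)$ are the characters $\chi\circ f_{\alpha,\beta}$, for
$(\alpha,\beta)$ in the group above.
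\item We have $f_{\alpha,\beta}\in A$ if and only if
$\alpha\equiv\pm\beta\pmod{2l}$. Property \textup{(R)} holds.
\item We have $f_{\alpha,\beta}\in C\cdot A$ if and only if
$\alpha\equiv\pm\beta\pmod l$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An irreducible character $\psi$ of degree $4$ is induced from a linear
character of $B$, which we may write $u^pv^q$. If $\psi$ is faithful then $-1$
acts by $-1$, so $\alpha=p+q$ and $\beta=p-q$ are odd. On $B$ we have
$\psi=\chi\circ f_{\alpha,\beta}$, so $f_{\alpha,\beta}$ is injective on $B$. It
is thus an automorphism, and $\psi=\chi\circ f_{\alpha,\beta}$ on $G$.

(2) Every automorphism preserves the reflections of order $2$. So we may assume
$l>1$, and an automorphism lies in $A$ if and only if it sends $(\zeta_l,1)$ to a
reflection. Now $f_{\alpha,\beta}(\zeta_l,1)=(\zeta_l^p,\zeta_l^q)$ is a
reflection exactly when $l$ divides $p$ or $q$. This is the stated congruence.

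For (R), with $l$ arbitrary, note that
$\chi\circ f_{\alpha,\beta}=\chi\circ f_{\alpha,-\beta}$. So we may suppose that
$\alpha\equiv\beta\pmod{2l}$. By lemma \ref{gcd} there is an integer $k$ with
$k\equiv\alpha\pmod{2M}$ and $k\equiv\beta\pmod{2M'}$. Then
$f_{\alpha,\beta}=f_{k,k}$ is the $k$-th power map on $B$, and
$\chi\circ f_{\alpha,\beta}$ is a Galois conjugate of $\chi$.

(3) If $f_{\alpha,\beta}\in C\cdot A$, then $\zeta_l^p$ or $\zeta_l^q$ is
$\pm1$, which is the stated congruence. Conversely, suppose that it holds and that
$f_{\alpha,\beta}\notin A$. Then $l$ is even, and $\zeta_l^p$ or $\zeta_l^q$
equals $-1$. By lemma \ref{gcd}, one of $M/l$ and $M'/l$ is odd. Accordingly, let
$\lambda$ be $(uv)^{M/2}$ or $(u/v)^{M'/2}$. This sign character of $B$ is
$G$-invariant and trivial on $-1$, so it extends to $G$ with
$\lambda(\sigma)=\lambda(\sigma')=1$. Since $\lambda(\zeta_l,1)=-1$, the
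automorphism $f_{\alpha,\beta}\circ c_\lambda$ sends $(\zeta_l,1)$ to a
reflection, and so lies in $A$.
\end{proof}

\subsection{The tensor products}

\begin{proposition}\label{tensor}
The groups \textup{(g)} satisfy \textup{(R)}. They satisfy \textup{(S)}, except
possibly for $G=\sI\otimes\Delta_d$ with $5\mid d$. In that case $X(G)$ consists
of the Galois conjugates of $\chi$ and of $\chi\circ(\Theta\otimes1)$, and
$\Theta\otimes1\notin C\cdot A$.
\end{proposition}

\begin{proof}
Let $(K_0,\Delta_0)$ be $(\sT,\Delta_{d/2})$ if $G=\sO\otimes_2\Delta_d$, and
$(K,\Delta_d)$ otherwise. These are commuting non-abelian normal subgroups of $G$,
whose product has index at most $2$. Let $\rho$ afford an element of $X(G)$. By
Clifford's theorem, $\rho$ has no linear constituent on $K_0$ or on $\Delta_0$. So
its restriction to $K_0\Delta_0$ is irreducible, equal to
$\theta'\otimes\delta'$ with both factors faithful of dimension $2$.

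The representation $\delta'$ is the restriction of a Galois conjugate of $\delta$.
It is orthogonal, so $\theta'$ is symplectic. When the index is $2$, the two
extensions of $\theta'\otimes\delta'$ to $G$ differ by $\sgn$, and
$\theta\otimes\sgn=\theta^*$. So in all cases $\rho$ is a Galois conjugate of
$\theta\otimes\delta$ or, if $K\ne\sT$, of $\theta^*\otimes\delta$. This settles
the case $K=\sT$. Otherwise let $\chi^*$ be the character of
$\theta^*\otimes\delta$.

If $K=\sO$ and $8\nmid d$, or if $K=\sI$ and $5\nmid d$, the character field of
$\theta$ is not contained in $\BQ(\zeta_d)$. Then $\chi^*$ is a Galois conjugate
of $\chi$.

In the remaining cases let $e=8$ for $\sO$ and $e=5$ for $\sI$. Choose $q\in K$
and $r\in\Delta_d$, both with eigenvalues $\zeta_e^{\pm1}$. Then $g=q\otimes r$ is
a reflection. It lies in $G$, since for $\sO\otimes_2\Delta_d$ the integer $d/8$
is odd and $\sgn(q)=\varepsilon(r)=-1$. For $\sO$, the character
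$\chi^*=\sgn\cdot\chi$ is standard, and $g$ acts in $\theta^*\otimes\delta$ with
eigenvalues $-1,-1,i,-i$. For $\sI$, we have $\chi^*=\chi\circ(\Theta\otimes1)$,
and the eigenvalues are the four primitive fifth roots of unity. In both cases
$\chi^*$ is not a reflection character. In the second case $(\Theta\otimes1)(g)$
is not the opposite of a reflection either, so $\Theta\otimes1\notin C\cdot A$.
\end{proof}

\section{The exceptional groups}\label{exceptional}

The thirteen groups all contain $-1$, and have the following structure
\cite[\S4, Table III]{Co}.
\begin{itemize}
\item In rank $2$, $W(O_1)$ is $\sI$ acting on $S^3\theta$, $W(O_2)$ is
$\SL_2(9)$, and $W(O_3)$ is a double cover $2.\Sgot_6$ containing $\SL_2(9)$. The
groups $W(P_1),W(P_2),W(P_3)$ have a normal extraspecial subgroup $E$ of order
$2^5$. The quotients by $E$ are the dihedral group of order $10$, $\Agot_5$ and
$\Sgot_5$.
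\item In rank $3$, $W(Q)\simeq\{\pm1\}\times\PSU_3(3)$ and $W(R)\simeq2.J_2$.
\item In rank $4$, $W(S_1),W(S_2),W(S_3)$ have a normal extraspecial subgroup $E$
of order $2^7$. The group $W(T)$ is $(\sI\otimes\sI\otimes\sI)\rtimes\Sgot_3$,
where $\Sgot_3$ permutes the factors of $(\BC^2)^{\otimes3}$.
\item In rank $5$, $W(U)\simeq\{\pm1\}\times\PSU_5(2)$.
\end{itemize}
We take the following facts from \cite{Atlas}.
\begin{itemize}
\item[(A1)] $\PSU_3(3)$ has a unique non-trivial irreducible character of degree
at most $6$, and $\PSU_5(2)$ a unique one of degree at most $10$. Their
automorphism groups contain $\PGL_2(7)$ and $\PGL_2(11)$ respectively.
\item[(A2)] $2.J_2$ has two faithful irreducible characters of degree at most $6$.
They are Galois conjugate, with field $\BQ(\sqrt5)$, and are exchanged by the
outer automorphisms. The group $\Aut(2.J_2)=J_2{:}2$ contains
$\PGL_2(7)\times\langle\omega\rangle$, where the first factor is inner and
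$\omega$ is an outer involution.
\item[(A3)] $\SL_2(9)$ has two faithful irreducible characters of degree at most
$4$. They are exchanged by an automorphism. Their values on the two classes of
elements of order $3$ are $(1,-2)$ and $(-2,1)$.
\item[(A4)] $2.\Sgot_6$ has four faithful irreducible characters of degree at most
$4$. They form two Galois orbits, with fields $\BQ(\sqrt3)$ and $\BQ(\sqrt{-3})$.
In each orbit the two characters differ by the signature.
\end{itemize}

\begin{proposition}\label{excprop}
The exceptional groups other than $W(O_1)$ and $W(O_2)$ satisfy \textup{(S)} and
\textup{(R)}. For $W(O_1)$ we have $X(G)=\{\chi,\theta,\theta^*\}$. For $W(O_2)$,
property \textup{(R)} holds, and $X(G)$ is an $\Aut(G)$-orbit with two elements.
\end{proposition}

\begin{proof}
The statement for $W(O_1)$ is read from the character table of $\sI$. An element
of order $3$ of $\Sp_4(\BC)$ is a reflection exactly when its trace is $1$, so
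(A3) settles $W(O_2)$. For $W(O_3),W(Q),W(R),W(U)$, the set $X(G)$ is the Galois
orbit of $\chi$, by (A1), (A2) and (A4).

We recall Gallagher's theorem \cite[6.17]{Is} in the form we need. If $\chi$ stays
irreducible on a normal subgroup, the characters with the same restriction are
the $\lambda\chi$, for $\lambda$ a linear character of the quotient, and these are
pairwise distinct. In particular, as $\chi$ is real, $\lambda\chi$ is real only
if $\lambda^2=1$.

Let $G=W(T)$ and $\psi\in X(G)$. The element $-1$ of each factor $\sI$ acts by
$-1$. So a constituent of $\psi$ on $\sI\otimes\sI\otimes\sI$ is a tensor product
of three faithful representations, and has dimension at least $8$. The restriction
is therefore irreducible. Being stable under $\Sgot_3$, it is $\theta^{\otimes3}$
or $(\theta^*)^{\otimes3}$. So $\psi$ is standard.

Let $G$ be some $W(P_i)$ or $W(S_i)$. The group $E$ has a single irreducible
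character which is faithful on its center, and its degree is $2n$. So every
element of $X(G)$ is $\lambda\chi$, for a sign character $\lambda$ of $G/E$. This
gives (S).

It remains to prove (R) for $W(P_i)$. Suppose that $\lambda\chi$ is a reflection
character with $\lambda\ne1$. Choose a reflection $s$ with $\lambda(s)=-1$. Then
$s\notin E$, and $s$ has order $2$ because $-s$ is a reflection. We use the
$5$-dimensional real space of traceless hermitian $2\times2$ quaternionic
matrices, which contains all reflections of order $2$; compare \cite[\S3]{Th}.
The group $E$ is the central product $\sD_2\otimes\Delta_4$. It has ten
non-central involutions $\pm e_1,\dots,\pm e_5$, and the $e_i$ anticommute
pairwise, so they form a basis of this space.

Write $s=\sum c_ie_i$, and choose $i$ with $c_i\ne0$. Then $se_is=2c_is-e_i$ is
some $\pm e_k$, and $k\ne i$ because $s\notin E$. Hence
$s=c_i(e_i\pm e_k)$ with $c_i^2=1/2$, and $\chi(se_i)=\pm2\sqrt2$. So $\chi$ has a
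Galois conjugate different from itself. This conjugate is $\lambda\chi$, since
$G/E$ has at most one non-trivial sign character.
\end{proof}

\section{Galois descent}\label{descent}

In this section we prove theorem \ref{model} and corollary \ref{invariants}.

\subsection{Models built from rank one}

With the models of \ref{rankone}, the following groups are Galois-stable as they
stand:
\begin{itemize}
\item the groups $K$, $G_n(K,H)$ and $G(K,H,1)$;
\item the groups $K\otimes\Delta_d$ and $\sO\otimes_2\Delta_d$, including
$\sO\otimes_2\Delta_4$, since $\sgn$ and $\varepsilon$ are Galois-invariant;
\item the groups (f) in the form of \ref{dihedral}, since $\sigma$ and $\sigma'$
are rational and the Galois group acts on $B$ by power maps;
\item $W(T)$, and $W(O_1)$ in the monomial basis of $S^3\BC^2$.
\end{itemize}

\subsection{The other groups}

Let $L=\BQ(\zeta_e)$ with $e=\#G$, and write $\gamma(\zeta_e)=\zeta_e^{k(\gamma)}$
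for $\gamma\in\Gal(L/\BQ)$. The next lemma is a variant of the multiplicity one
argument of \cite[Lemma 9.1]{MM}.

\begin{lemma}\label{multone}
Let $\iota:\Gal(L/\BQ)\to\Aut(G)$ be a homomorphism such that
$\chi\circ\iota(\gamma)=\gamma(\chi)$. Let $P\subset G$ be an abelian subgroup on
which each $\iota(\gamma)$ is the map $x\mapsto x^{k(\gamma)}$. If some linear
character of $P$ occurs exactly once in $V$, then $G$ has a Galois-stable model
over $L$.
\end{lemma}

\begin{proof}
Choose a model $V_L$ over $L$. By the hypothesis on characters, there is for each
$\gamma$ a $\gamma$-semilinear bijection $F_\gamma$ of $V_L$ such that
$F_\gamma gF_\gamma\inv=\iota(\gamma)(g)$ for $g\in G$. It is unique up to a
scalar. Let $v$ span the eigenline of the given character $\xi$ of $P$. For
$x\in P$ and $k=k(\gamma)$ we have
\[
x^kF_\gamma v=F_\gamma xv=\xi(x^k)F_\gamma v .
\]
So $F_\gamma$ preserves this line, and we may normalize it by $F_\gamma v=v$. By
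uniqueness, $F_{\gamma\gamma'}=F_\gamma F_{\gamma'}$. The fixed vectors of this
semilinear action form a $\BQ$-form of $V_L$. In a basis of it we have
$\gamma(g)=\iota(\gamma)(g)$.
\end{proof}

\subsection*{The groups $W(P_i)$ and $W(S_i)$}
As $E$ acts irreducibly and symplectically, it is a central product of $\sD_2$ and
of copies of $\Delta_4$. Let $P$ be generated by $\mu_4\subset\sD_2$ and by one
non-central involution from each copy of $\Delta_4$. This abelian group has order
$4n$, each character of $P$ which is non-trivial on $-1$ occurs once in $V$, and
$j\in\sD_2$ inverts $P$.

By the proof of proposition \ref{excprop}, $\gamma(\chi)=\lambda_\gamma\chi$ for a
unique sign character $\lambda_\gamma$ of $G/E$. The map
$\gamma\mapsto\lambda_\gamma$ is a homomorphism. Take
$\iota(\gamma)=c_{\lambda_\gamma}$ if $k(\gamma)\equiv1\pmod4$, and
$\iota(\gamma)=c_{\lambda_\gamma}\circ\Ad j$ otherwise. Lemma \ref{multone}
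applies.

\subsection*{The groups $G(\sI,1,\Theta)$, $W(O_3)$, $W(Q)$, $W(R)$ and $W(U)$}
For these groups $p=2n+1$ is prime, and $N$ contains a Frobenius group of order
$p(p-1)$. For the first two it lies in the group of inner automorphisms, $\Sgot_5$
or $\Sgot_6$. For the others it lies in the group $\PGL_2(p)$ of (A1) or (A2). Its
subgroup of order $p$ comes from a subgroup $P\subset G$ of order $p$. We thus have
a homomorphism $k\mapsto a_k$ from $(\BZ/p)^\times$ to $N$ such that $a_k(x)=x^k$
on $P$. In particular $\chi$ is rational on $P$. As $\dim V=p-1$, each non-trivial
character of $P$ occurs once in $V$.

For $G(\sI,1,\Theta)$, $W(Q)$ and $W(U)$ we have $X(G)=\{\chi\}$, so $\chi$ is
rational, and we take $\iota(\gamma)=a_{k(\gamma)}$. For $W(O_3)$ and $W(R)$ the
field $\BQ(\chi)$ is quadratic. There is an automorphism $\omega$ of order $2$
which commutes with the $a_k$, is trivial on $P$, and sends $\chi$ to its
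conjugate. It is the central automorphism given by the signature for $W(O_3)$, and
is provided by (A2) for $W(R)$. We take $\iota(\gamma)=a_{k(\gamma)}$ if $\gamma$
fixes $\chi$, and $\iota(\gamma)=a_{k(\gamma)}\omega$ otherwise. Lemma
\ref{multone} applies again.

\subsection*{The groups $W(O_2)$ and $G(\sI,\mu_2,\Theta)$}
By (A3) and (A4), the derived group of $W(O_3)$ is conjugate to $W(O_2)$, which
thus inherits a stable model. The group $G(\sI,\mu_2,\Theta)$ is generated by
$G(\sI,1,\Theta)$ and $t=(-1,1)$. Now $\pm t$ are the two differences of the
isotypic projectors of the derived group of $G(\sI,1,\Theta)$. In a stable model
of the latter group they have entries in $L$, and are permuted by $\Gal(L/\BQ)$.

This completes the proof of theorem \ref{model}.

\subsection{Invariants}

We prove corollary \ref{invariants}. In a stable model, $\Gal(L/\BQ)$ acts
semilinearly on each homogeneous component of $L[x_1,\dots,x_{2n}]^G$. By Galois
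descent each component has a basis of rational polynomials. The same argument
applies to the line of $G$-invariant alternating forms. \qed

\section{The structure of $\Aut(G)$}

Sections \ref{series} and \ref{exceptional} show that if $G\ne W(O_1)$, then (R)
holds and every element of $X(G)$ has degree $2n$.

\begin{proof}[Proof of theorem \ref{refl}]
Let $\rho$ be a representation as in the statement. If $\dim\rho\le2n$, the result
follows from (R) and proposition \ref{excprop}. Otherwise $G'=\rho(G)$ is a proper
group of rank greater than $n$, and $V$ gives an element of $X(G')$ of smaller
degree than $\rho$. So $G'=W(O_1)$ and $G=\sI$. This is impossible, since $-1$ is
a reflection in $\sI$ but not in $W(O_1)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{galois}]
The action of $\Gal(L/\BQ)$ on a stable model is a homomorphism
$\iota:\Gal(L/\BQ)\to A$ with $\chi\circ\iota(\gamma)=\gamma(\chi)$. Together with
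theorem \ref{refl}, this gives the exact sequence and the lifting.

Let $G=G_n(\sD_5,\mu_5)$ with $n\ge3$ odd, so that $\BQ(\chi)=\BQ(\sqrt5)$. The
diagonal subgroup $P=\mu_5^n$ is the largest normal $5$-subgroup, hence is
characteristic. Inner automorphisms act on it by signed permutation matrices with
an even number of minus signs. Written additively, the characters of $P$ in $V$
are the $\pm\epsilon_i$, where the $\epsilon_i$ are the coordinates. Those in the
conjugate of $V$ are the $\pm2\epsilon_i$.

So an element $a\in A$ with non-trivial image in $\Gamma$ acts on $P$ as $2w$, for
a signed permutation matrix $w$. Then $a^2$ acts as $-w^2$, which has an odd
number of minus signs. Hence $a^2$ is not inner, and there is no section.
\end{proof}

\begin{lemma}\label{standard}
Let $\psi\in X(G)$ be standard. If the image of the corresponding representation
is generated by reflections, then $\psi=\chi\circ b$ for some $b\in C\cdot A$.
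\end{lemma}

\begin{proof}
Composing with some $\iota(\gamma)$, we may assume that $\psi=\lambda\chi$. If
$-1\in G$, then $\lambda(-1)=1$ because $\psi$ is faithful, and we take
$b=c_\lambda$.

By the list in \ref{list}, $-1\notin G$ only for $G=G_n(\sD_m,\mu_m)$ with $m$ and
$n\ge3$ odd. This group is generated by its non-diagonal reflections, which are
all conjugate. So if $\lambda\ne1$, it takes the value $-1$ on all of them. Every
non-diagonal reflection $s$ of $G_n(\sD_m,\sD_m)$ lies in $G$. Such an $s$ is not
in the image $\{\lambda(g)g\mid g\in G\}$, since $\lambda(s)=-1$ and $-s\notin G$.
All reflections of the image are thus diagonal, and they do not generate it. Hence
$\lambda=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For complex reflection groups this is \cite[Theorem 1.1]{MM}, together with
$\#\Out(\Sgot_6)=2$. Let $G$ be proper and $a\in\Aut(G)$. Then $\chi\circ a$ is an
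element of $X(G)$ of degree $2n$. If it is standard, lemma \ref{standard} gives
$b\in C\cdot A$ with $ab\inv\in N$, so $a\in C\cdot A$. By sections \ref{series}
and \ref{exceptional}, three cases remain.

For $G=W(O_2)$, the group $C$ is trivial because $G$ is perfect. By (A3), $A=N$ has
index $2$.

For $G=\sI\otimes\Delta_d$ with $5\mid d$, proposition \ref{tensor} and corollary
\ref{galois} give $\Aut(G)=A\cup A(\Theta\otimes1)$, with
$\Theta\otimes1\notin C\cdot A$. The index is $2$.

For $G=G(\sD_m,\mu_l,\phi)$, proposition \ref{dihprop} shows that every
automorphism is the product of an element of $N$ and of some $f_{\alpha,\beta}$. It
also shows that $f\inv(C\cdot A)$ is the kernel of the surjection
$(\alpha,\beta)\mapsto\alpha/\beta$ onto $(\BZ/l)^\times/\{\pm1\}$. The index is
the order of this last group. It equals $1$ for $l\in\{1,2,3,4,6\}$, and
$\frac12\#(\BZ/l)^\times>1$ otherwise.

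Finally, if $n\ge3$, a non-trivial central automorphism sends some reflection $s$
to $-s$, which is not a reflection. So $C\cap A=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{iso}]
Let $G\simeq G'$ be proper, the rank of $G'$ being at most that of $G$. The natural
representation of $G'$ gives a character $\psi\in X(G)$ whose image is generated by
reflections. If $G=W(O_1)$ and $\psi$ has degree $2$, we get the stated exception.
In all other cases $\psi=\chi\circ a$ for some $a\in\Aut(G)$. This follows from
lemma \ref{standard} when $\psi$ is standard, and from propositions \ref{dihprop},
\ref{tensor} and \ref{excprop} otherwise. So $G$ and $G'$ are conjugate in
$\GL(V)$. They are conjugate in $\Sp(V)$ because the invariant symplectic form is
unique up to a scalar.
\end{proof}

\section{Non-irreducible groups}\label{nonirr}

We prove theorem \ref{reducible}, adapting the proof of \cite[Theorem 1.11]{MM}.
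One difference is that an irreducible group may now have two non-abelian factors,
as $\sI\otimes\Delta_6\simeq\sI\times\Sgot_3$ shows. The tool is the
Krull--Remak--Schmidt theorem \cite[3.3.8]{Ro}: two decompositions of a finite
group into indecomposable direct factors are, up to the order of the terms, images
of each other under a central automorphism.

\begin{lemma}\label{permute}
Every element of $A$ permutes the $G_i$.
\end{lemma}

\begin{proof}
Join two reflections $s$ and $t$ if $st\ne ts$, or if $st$ is trivial or a
reflection. Reflections of different factors are not joined. Call the image of
$s-1$, a quaternionic line, the root line of $s$. Two reflections with the same
root line are joined. So are two whose root lines are distinct and not orthogonal,
since they do not commute. By irreducibility, the reflections of each $G_i$ thus
form a connected component of the graph, and $A$ preserves the graph.
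\end{proof}

Fix decompositions $G_i=Z_i\times F_i$, where $Z_i$ is abelian and $F_i$ is the
product of the non-abelian factors.

Assume (1) and (2), and let $a\in\Aut(G)$. After composing with a central
automorphism, we may suppose that $a$ permutes the non-abelian factors. By (2)
there is a permutation $w$ such that $a(F_i)=F_{w(i)}$ and such that there are
isomorphisms $G_i\to G_{w(i)}$ preserving the reflections. These isomorphisms
define an element $b\in A$. Moreover $Z_i\simeq Z_{w(i)}$. Let $a'$ agree with $a$
on each $F_i$ and map each $Z_i$ isomorphically onto $Z_{w(i)}$. Then $a\inv a'$ is
central. Also $b\inv a'\in\prod_i\Aut(G_i)$, and this group is contained in
$C\cdot A$ by (1) and theorem \ref{main}. Hence $a\in C\cdot A$.

Conversely, assume that $\Aut(G)=C\cdot A$. Let $G_i$ be non-abelian, and extend
$a\in\Aut(G_i)$ by the identity on the other factors. Some $b\in A$ agrees with $a$
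modulo $ZG$. Then $b(G_i)\subset G_i\,ZG$, so $b(G_i)=G_i$ by lemma \ref{permute}.
The restrictions of $a$ and $b$ to $G_i$ differ by a central automorphism. By
theorem \ref{main} this proves (1).

Finally, let $G_i$ and $G_j$ be as in (2). Let $a$ exchange the two isomorphic
non-abelian factors and be the identity on the other terms. Choose $b\in A$
agreeing with $a$ modulo $ZG$. The group $a(G_i)ZG=b(G_i)ZG$ contains a non-abelian
subgroup of $G_j$, so $b(G_i)=G_j$ by lemma \ref{permute}. Thus $b$ gives an
isomorphism $G_i\to G_j$ preserving the reflections. A second non-abelian factor of
$G_i$ would be fixed by $a$, hence contained in $G_j\,ZG$, which is impossible. This
proves (2). \qed

\end{document}
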